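# The automorphism supergroup of the Duflo–Serganova functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman constructed Lie superalgebras and a supergroup $\widetilde{G_u}$ acting on the Duflo–Serganova functor $DS_u$. We determine all tensor automorphisms of $DS_u$. For every complex affine algebraic supergroup and every homological $u\neq0$, we give the coordinate ring of the automorphism supergroup and find the kernel and cokernel of the action of $\widetilde{G_u}$. We compute the answer explicitly for the general linear, orthosymplectic, queer, periplectic and exceptional supergroups. We also prove Sherman's conjecture on Kac modules.

## 1. Introduction

Let $G$ be an affine algebraic supergroup over $\mathbb C$, with underlying group $G_0$, Lie superalgebra $\mathfrak g$ and coordinate ring $\mathcal O$. Fix a nonzero *homological* element $u\in\mathfrak g_{\bar1}$, meaning that $c=u^2=\frac12[u,u]$ acts semisimply on all $G$-modules. The Duflo–Serganova functor
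$$DS_u(M)=M_u=H(M^c,u)$$
is a symmetric tensor functor from finite-dimensional $G$-modules to super vector spaces [GHSS].

Let $\mathbf A_u=\underline{\mathrm{Aut}}^\otimes(DS_u)$ be its group functor of tensor automorphisms [S, §2.2]. We require naturality for odd module maps too, with the sign rule. Dropping this requirement only adjoins the parity involution.

For the conjugation action on $\mathcal O$, the space $\mathcal H=DS_u(\mathcal O)$ is a Hopf superalgebra. Sherman's supergroup is $\widetilde{G_u}=\operatorname{Spec}\mathcal H$. Its action on $DS_u$ is a homomorphism $\widetilde{G_u}\to\mathbf A_u$.

### Previous results

* For Kac–Moody $\mathfrak g$ and $u$ of rank $r$, Sherman constructed an action of $\mathfrak g_u\times\mathbb C^{0|r}$ on $DS_u$, and showed that it is the largest one his construction gives [S, Theorem 1.1]. He computed $\widetilde{G_u}$ for $GL(m|n)$ and $Q(n)$ when $u^2=0$ [S, Theorem 1.2]. He noted that his constructions need not act faithfully. He determined all infinitesimal symmetries for $GL(1|1)$ with $u^2=0$, and for $\mathbb G_a^{0|1}$.
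* Serganova and Sherman [SS] computed $\widetilde{G_u}$ for all homological $u$ in $GL(m|n)$ and $Q(n)$, and for a range of $u$ in the other Kac–Moody supergroups and in $P(n)$.
* Zubkov [Z] computed $\widetilde{G_u}$ in positive characteristic for square-zero elements of minimal or maximal rank in $GL(m|n)$ and $Q(n)$, and proved faithfulness in particular cases.
* Sherman conjectured that the odd factor of $\widetilde{G_u}$ acts freely on $DS_u$ of every Kac module [S, Conjecture 1.3]. This was known for certain elements of maximal rank, by Heidersdorf and Weissauer [HW, §26] and [S, §§5–6].

These works construct symmetries. To my knowledge, no upper bound on $\mathbf A_u$ was known beyond the small examples above.

### New results

For $x\in\mathfrak g$, put $x_R=(1\otimes x)\Delta$ and $x_L=-(x\otimes1)\Delta$. Let $\widehat C\subset G_0$ be the stabilizer of the line $\mathbb Cu$, and let $\Sigma\subset\mathbb C^\times$ be the group of scalars by which $\widehat C$ acts on $u$. Then $\Sigma=\mathbb C^\times$ if $u\in[\mathfrak g_{\bar0},u]$, and $\Sigma$ is finite cyclic otherwise.

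**Theorem A.** *Let $G$ be any affine algebraic supergroup and $u\ne0$ any homological element.*

1. *$\mathbf A_u$ is an affine algebraic supergroup, its underlying group is a quotient of $\widehat C$, and*
$$\mathbb C[\mathbf A_u]=\frac{\ker u_L\cap\ker u_R}{u_Lu_R(\ker c_L\cap\ker c_R)}.$$
2. *If $u\in[\mathfrak g_{\bar0},u]$, there is an exact sequence*
$$1\to\widetilde{G_u}\to\mathbf A_u\xrightarrow{\chi}\mathbb G_m\to1.$$
3. *If $u\notin[\mathfrak g_{\bar0},u]$, there is an exact sequence*
$$1\to\mathbb G_a^{0|1}\to\widetilde{G_u}\to\mathbf A_u\xrightarrow{\chi}\Sigma\to1.$$

In particular, $\widetilde{G_u}$ acts faithfully if and only if $u\in[\mathfrak g_{\bar0},u]$.

Define $G_u$ and $\rho$ by the following table.
$$
\begin{array}{l|l|l}
G&G_u&\rho\\ \hline
GL(m|n)&GL(m-r|n-r)&r\\
(S)OSp(m|2n)&(S)OSp(m-2r|2n-2r)&r\\
Q(n),\ u=\left(\begin{smallmatrix}0&X\\X&0\end{smallmatrix}\right)&Q(n-s)&\operatorname{rank}X\\
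P(n)&P(n-s)&\lfloor s/2\rfloor\\
D(2,1;\alpha),\ \alpha\in\mathbb Q&\mathbb G_m&1\\
D(2,1;\alpha),\ \alpha\notin\mathbb Q&1&1\\
G(3)&PGL_2&1\\
F(4)&PGL_3&1
\end{array}
$$
In the first four rows, $V$ denotes the defining module and $G_u$ is the group of the same type on $V_u$. This determines $r$ and $s$. In the other rows, $G_0$ is taken simply connected.

For $P(n)$, let $a$ be the rank of the symmetric block of $u|_{V^c}$. In all other cases put $a=0$. Let $\pi=\mathbb Z/2$ if $a>0$, and $\pi=1$ otherwise. Put $\mathbb O=\mathbb G_a^{0|\rho}$.

**Theorem B.** *For $G$ in the table and every homological $u\neq0$, we have $\widetilde{G_u}\cong G_u\times(\pi\ltimes\mathbb O)$. Moreover:*

1. *If $u^2=0$, then $\mathbf A_u\cong G_u\times(\Gamma\ltimes\mathbb O)$. Here $\Gamma=\mathbb G_m\times\mathbb Z/2$ if $a$ is positive and even, and $\Gamma=\mathbb G_m$ otherwise.*
2. *If $u^2\neq0$, then $\mathbf A_u$ has a normal subgroup $G_u\times(\pi\ltimes\mathbb G_a^{0|\rho-1})$ with finite cyclic quotient $\Sigma$.*

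The computation of $\widetilde{G_u}$ overlaps with [S] and [SS], and I claim no novelty for the cases treated there. The main new assertions are (1) and (2).

In the Kac–Moody cases, Theorem B replaces [S, Theorem 1.1] by the exact answer
$$
\operatorname{Lie}\mathbf A_u\cong\begin{cases}\mathfrak g_u\times(\mathbb C\ltimes\mathbb C^{0|r}),&u^2=0,\\ \mathfrak g_u\times\mathbb C^{0|r-1},&u^2\ne0.\end{cases}
$$
The factor $\mathfrak g_u$ is omitted for $D(2,1;\alpha)$ with $\alpha\notin\mathbb Q$.

**Theorem C (Sherman's conjecture).** *Let $G$ be $GL(m|n)$, $SOSp(2|2n)$ or $P(n)$. Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be the standard grading or its opposite. Let $K=\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}E$ be the Kac module of a finite-dimensional $G_0$-module $E$. For every homological $u\neq0$, the module $DS_uK$ is free over $U(\operatorname{Lie}\mathbb O)$.*

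*Consequently, all composition multiplicities of the $G_u$-module $DS_uK$, with simple modules counted up to parity, are divisible by $2^\rho$.*

## 2. Preliminaries

A $G$-module is a comodule $\delta:M\to M\otimes\mathcal O$. Write $D=DS_u$, and extend $D$ and its automorphisms to infinite-dimensional modules by directed unions. Let $J\subset\mathcal O$ be the nilpotent ideal generated by the odd elements.

The derivations $x_L$ and $y_R$ supercommute, and $u_L^2=c_L$, $u_R^2=c_R$. Conjugation by $u$ acts on $\mathcal O$ as $d=u_L+u_R$. For $g\in G_0$ and $f\in\mathcal O$,
$$(u_Lf)(g)=-\big((\operatorname{Ad}_g^{-1}u)_Rf\big)(g).\tag{1}$$

We use three standard facts.

**(F1)** Algebraic supergroups are equivalent to Harish-Chandra pairs $(G_0,\mathfrak g)$ [M2]. A function vanishes on a closed subgroup $G'$ exactly when all its right derivatives by $U(\mathfrak g')$ vanish on $G'_0$. The map
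$$\sigma:J^k/J^{k+1}\to\mathbb C[G_0]\otimes\Lambda^k\mathfrak g_{\bar1}^*,\qquad \sigma f(x_1,\dots,x_k)=(x_{1,R}\cdots x_{k,R}f)|_{G_0}$$
is an isomorphism. Here $\Lambda$ is the ordinary exterior algebra.

**(F2)** Every supercommutative Hopf superalgebra $A$ is isomorphic as an algebra to $\bar A\otimes\Lambda W$, where $\bar A=A/(A_{\bar1})$ and $W$ is odd [M1]. Over $\mathbb C$, the algebra $\bar A$ is reduced. Hopf subalgebras of a finitely generated commutative Hopf algebra are finitely generated and correspond to quotient groups [W].

**(F3)** The algebraic de Rham cohomology of a connected reductive group of rank $\rho$ is an exterior algebra on $\rho$ generators. Their degrees are $2e_i+1$, where the $e_i$ are the exponents.

## 3. The coordinate ring and the exact sequences

Put
$$B=\ker c_L\cap\ker c_R,\qquad Z=\ker u_L\cap\ker u_R,\qquad\mathcal A=Z/u_Lu_RB.$$
On $B$, the operators $u_L$ and $u_R$ are anticommuting differentials. Thus $\mathcal A$ is an analogue of Bott–Chern cohomology.

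**Lemma 1.** *Let $v$ be a linear combination of $u_L$ and $u_R$ that vanishes at no point of $G_0$. Then $v\xi=1$ for some odd $\xi\in B$. Hence $H(B,v)=0$.*

*Proof.* The functions $v\eta$ with $\eta$ odd have no common zero. So $\sum b_i\,v\eta_i=1$ for some even $b_i$ and odd $\eta_i$. The element $\eta=\sum b_i\eta_i$ satisfies $v\eta\in1+J$.

Projection onto the joint eigenspace $B$ of $c_L,c_R$ commutes with $v$ and preserves $J$. We may therefore assume $\eta\in B$. Now $v\eta$ is a unit of $B$ killed by $v$, so $\xi=\eta/v\eta$ works. Multiplication by $\xi$ is a contracting homotopy. ∎

Fix odd elements $f,f'\in B$ with
$$u_Rf=1,\qquad u_Lf'=1.$$
By Lemma 1, $Y:=B\cap\ker u_L$ equals $u_LB$. Therefore
$$H(Y,u_R)=\mathcal A.\tag{2}$$

**Proposition 2.** *The functor $\mathbf A_u$ is represented by $\mathcal A$. The homomorphism $\widetilde{G_u}\to\mathbf A_u$ corresponds to the map $\mathcal A\to\mathcal H$, $[z]\mapsto[z]$.*

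*Proof.* We use the coend of Tannakian reconstruction [JS]. Let $\mathcal E$ be the quotient of $\bigoplus_M D(M)^*\otimes D(M)$, over finite-dimensional $M$, by the relations
$$(\phi\circ D(p))\otimes m=\phi\otimes D(p)m$$
for homogeneous module maps $p$. Tensor product of modules makes $\mathcal E$ a supercommutative algebra.

Even linear maps from $\mathcal E$ to a supercommutative algebra $A$ are the same as natural transformations $D\to D\otimes A$. Algebra maps correspond to monoidal transformations, and these are invertible by rigidity. So $\mathcal E$ represents $\mathbf A_u$. Neither exactness nor faithfulness of $D$ is needed for this.

For $\phi\in M^*$, put $\hat\phi=(\phi\otimes1)\delta$. The map $\phi\mapsto\hat\phi$ identifies $M^*$ with the superspace $\operatorname{Hom}_G(M,\mathcal O)$, where $\mathcal O$ is the right regular module. Coassociativity gives $\widehat{u\phi}=u_L\hat\phi$. Since $D(M)^*=D(M^*)$, we get an exact sequence, natural in $M$:
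$$\operatorname{Hom}_G(M,\ker c_L)\xrightarrow{u_L}\operatorname{Hom}_G(M,\ker u_L)\to D(M)^*\to0.$$

For any $G$-module $X$, evaluation identifies the coend of $\operatorname{Hom}_G(M,X)\otimes D(M)$ with $D(X)$. This is Yoneda's lemma when $X$ is finite-dimensional, and both sides commute with directed unions. Coends are right exact, so we obtain an exact sequence
$$D(\ker c_L)\to D(\ker u_L)\to\mathcal E\to0.$$
The first term is $H(B,u_R)=0$. The second is $\mathcal A$, by (2).

The resulting isomorphism $\mathcal E\cong\mathcal A$ sends $[\phi]\otimes[m]$ to the class of the matrix coefficient $\hat\phi(m)$. It is therefore multiplicative. The corresponding matrix coefficient of $\widetilde{G_u}$ is the class of the same function in $\mathcal H$, which proves the last assertion. ∎

Each $g\in\widehat C$ acts naturally on $M_u$. The corresponding point of $\mathbf A_u$ is evaluation at $g$.

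**Lemma 3.** *The class $\chi=[-u_Lf]\in\mathcal A$ is a character of $\mathbf A_u$, and $\chi^{-1}=[-u_Rf']$. If $\operatorname{Ad}_gu=\lambda u$, then $\chi(g)=\lambda^{-1}$.*

*Proof.* Let $X=(\ker c_L)/\mathbb C$. Since $H(B,u_R)=0$, the space $D(X)$ is the line spanned by $[f]$.

The tangent vector $u$ defines a functional $\phi$ on $X$. It is closed, because the tangent vector $c$ vanishes on $\ker c_L$. We have $\phi(f)=1$ and $\hat\phi(f)=-u_Lf$. Thus $\chi$ is the character by which $\mathbf A_u$ acts on $D(X)$.

The formula for $\chi^{-1}$ follows from
$$u_Lu_R(ff')=1-(u_Lf)(u_Rf').$$
The value at $g$ follows from (1). ∎

**Lemma 4.** *For $\lambda\in\mathbb C^\times$, put $d_\lambda=u_L+\lambda u_R$. There is an exact sequence of $\mathcal A$-modules*
$$0\to\mathcal A/(\chi-\lambda)\to H(B,d_\lambda)\to\Pi\operatorname{Ann}_{\mathcal A}(\chi-\lambda)\to0,\tag{3}$$
*whose first map is $[z]\mapsto[z]$. Moreover, $H(B,d_1)=\mathcal H$.*

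*Proof.* Take $d_\lambda$-cohomology in the short exact sequence
$$0\to Y\to B\xrightarrow{u_L}\Pi Y\to0.$$
By (2), $H(Y,d_\lambda)=\mathcal A$. An element $z\in Z$ has the lift $f'z$, and
$$d_\lambda(f'z)=(1+\lambda u_Rf')z.$$
So the connecting map is multiplication by $1-\lambda\chi^{-1}$. This gives (3).

The complex $\ker(c_L+c_R)$ computing $\mathcal H$ is the direct sum of its $c_R$-eigenspaces. Since $[d,u_R]=2c_R$, those with nonzero eigenvalue are acyclic. The remaining one is $B$. ∎

**Proof of Theorem A(2).** Here $\Sigma=\mathbb C^\times$, so $\chi$ is surjective. Choose $g\in\widehat C$ with $\chi(g)$ of infinite order. Right translation by $g$ is a locally finite algebra automorphism of $\mathcal A$, and it sends $\chi$ to $\chi(g)\chi$.

Suppose $\chi z=z$ with $0\neq z\in\mathcal A$. The translates $g^kz$ are eigenvectors for multiplication by $\chi$, with distinct eigenvalues $\chi(g)^{-k}$. They are linearly independent, contradicting local finiteness.

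Thus $\operatorname{Ann}(\chi-1)=0$, and (3) gives $\mathcal H=\mathcal A/(\chi-1)=\mathbb C[\ker\chi]$. ∎

**Proof of Theorem A(3).** Now $\Sigma$ is finite. For $\lambda\in\mathbb C^\times\setminus\Sigma$, formula (1) shows that $d_\lambda$ vanishes nowhere. By Lemmas 1 and 4, $\chi-\lambda$ is then invertible.

Since $\mathcal A$ has countable dimension, the uncountably many elements $(\chi-\lambda)^{-1}$ are linearly dependent. Hence $\chi$ is algebraic over $\mathbb C$. Distinct characters are linearly independent, so $\chi$ has finite order, say $k$.

For $\lambda\in\mu_k$, the element $\chi-\lambda$ is not invertible, so $\mu_k\subset\Sigma$. Lemma 3 gives the reverse inclusion. Thus the image of $\chi$ is $\Sigma$.

The idempotent $\frac1k\sum_{i=0}^{k-1}\chi^i$ identifies $\operatorname{Ann}(\chi-1)$ with $\mathcal A/(\chi-1)$. By (3), $\mathcal H$ is free of rank $1|1$ over $\mathbb C[\ker\chi]$. Hence $\widetilde{G_u}\to\ker\chi$ is faithfully flat. Its kernel has a coordinate ring of dimension $1|1$, so it is $\mathbb G_a^{0|1}$. ∎

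The remaining assertions of Theorem A(1) are proved at the end of the next section.

## 4. A comparison theorem

Let $C\subset G_0$ be the centralizer of $u$. Suppose that a closed subgroup $G'\subset G$ satisfies
$$G'_0\subset C,\qquad[u,\mathfrak g']\subset\mathfrak g'.\tag{4}$$
We do not require $u\in\mathfrak g'$.

We have $[d,x_R]=[u,x]_R$, and $d$ vanishes at the points of $C$. By (F1), $d$ therefore descends to $\mathbb C[G']$. Also $[c,\mathfrak g']=[u,[u,\mathfrak g']]=0$, so $d^2=0$ on $\mathbb C[G']$. Put
$$\widetilde{G'}=\operatorname{Spec}H(\mathbb C[G'],d).$$

**Proposition 5.** *Assume (4) and the following conditions:*

* *(a) $C=G'_0\ltimes N$, with $N$ unipotent and $\mathfrak n=\operatorname{Lie}N\subset[u,\mathfrak g_{\bar1}^c]$;*
* *(b) $\mathfrak g'_u\to\mathfrak g_u$ is an isomorphism.*

*Then restriction of functions induces an isomorphism $\widetilde{G'}\cong\widetilde{G_u}$.*

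The proof is an intrinsic version of the Koszul and de Rham computations in [S, §4].

*Proof.* Form the $\mathbb Z$-graded complex $X^n=(\ker d^2)_{\bar n}\subset\mathcal O$. Filter it by
$$F^pX^n=X^n\cap J^{2p-n},$$
where $J^k=\mathcal O$ for $k\le0$. Since $dJ^k\subset J^{k-1}$, this is a filtration by subcomplexes. It is finite in each degree. Filter $\mathbb C[G']$ in the same way. It suffices to show that restriction is an isomorphism on the $E_2$-pages.

*Step 1: the first page.* By (1), the operator of degree $-1$ induced by $d$ on $\operatorname{gr}_J\mathcal O$ is the Koszul differential of the map
$$s:G_0\to\mathfrak g_{\bar1},\qquad s(g)=u-\operatorname{Ad}_g^{-1}u.$$
Its zero scheme is the smooth group $C$. At every point of $C$, its differential has image $[\mathfrak g_{\bar0},u]$. Put
$$\mathfrak l=\mathfrak g_{\bar1}/[\mathfrak g_{\bar0},u].$$
We claim that restriction to $C$ identifies the Koszul homology with $\mathbb C[C]\otimes\Lambda\mathfrak l^*$.

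Extend a basis of $[\mathfrak g_{\bar0},u]$, of size $q$, to a basis of $\mathfrak g_{\bar1}$. Let $s_i$ be the components of $s$, and $\xi_i$ the Koszul generators. Near a point of $C$, the functions $s_1,\dots,s_q$ form a regular sequence generating the ideal $I$ of $C$. For $j>q$ we have $s_j\in I^2$, so $s_j=\sum_{i\le q}b_{ji}s_i$ with $b_{ji}\in I$.

Replace $\xi_j$ by $\xi_j-\sum b_{ji}\xi_i$ for $j>q$. This substitution is the identity along $C$. It turns the complex into the tensor product of the Koszul resolution of $C$ and an exterior algebra with zero differential. Away from $C$ the complex is exact. This proves the claim.

Conjugation by $c$ is trivial on $C$. It is also trivial on $\mathfrak l$, because $[c,x]=[u,[u,x]]$. Since $c$ acts semisimply, taking its invariants does not change this homology. Thus each period of $E_1$ is $\mathbb C[C]\otimes\Lambda\mathfrak l^*$.

*Step 2: the second page.* Represent elements of $\mathfrak l$ by elements of $\mathfrak g_{\bar1}^c$, and put
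$$\partial x=[u,x]\in\operatorname{Lie}C,\qquad\{x,y\}=[\partial x,y].$$
These operations are well defined on $\mathfrak l=\mathfrak g_{\bar1}^c/[\mathfrak g_{\bar0}^c,u]$. They satisfy
$$\{x,y\}+\{y,x\}=[u,[x,y]]\equiv0,\qquad\partial\{x,y\}=[\partial x,\partial y].$$
So this derived bracket makes $\mathfrak l$ an ordinary Lie algebra, and $\partial$ is a homomorphism. Its kernel $\mathfrak z=(\mathfrak g_u)_{\bar1}$ is central. Its cokernel is $(\mathfrak g_u)_{\bar0}$.

Let $w\in J^k$ represent a class in $E_1$, so that $dw\in J^{k+1}$. The function $d(x_{0,R}\cdots x_{k,R}w)$ vanishes on $C$. Move $d$ to the right, and move each resulting factor $(\partial x_i)_R$ to the left. On $C$ this gives
$$
\begin{aligned}
(-1)^k\sigma(dw)(x_0,\dots,x_k)={}&\sum_i(-1)^i(\partial x_i)_R\,\sigma w(\dots,\hat x_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}\sigma w(\{x_i,x_j\},\dots,\hat x_i,\dots,\hat x_j,\dots).
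\end{aligned}\tag{5}
$$
This is the Chevalley–Eilenberg differential. So each period of $E_2$ is $H^*(\mathfrak l,\mathbb C[C])$.

For $G'$ the Koszul differential is zero, and the same calculation gives $H^*(\mathfrak g'_{\bar1},\mathbb C[G'_0])$. The map between the two pages is restriction.

*Step 3: comparison.* Put $\mathfrak k=\partial\mathfrak l$ and $\mathfrak r=\partial\mathfrak g'_{\bar1}$. By (b), the kernel of $\partial$ on $\mathfrak g'_{\bar1}$ maps isomorphically to $\mathfrak z$, and $\mathfrak k\cap\mathfrak g'_{\bar0}=\mathfrak r$. By (a), it follows that
$$\mathfrak k=\mathfrak r\ltimes\mathfrak n.\tag{6}$$

Apply the Hochschild–Serre spectral sequence [HS] to the central ideal $\mathfrak z$ on both sides. It reduces us to showing that the restriction
$$H^*(\mathfrak k,\mathbb C[C])\to H^*(\mathfrak r,\mathbb C[G'_0])\tag{7}$$
is bijective.

The group $N$ is an affine space. Hence $H^*(\mathfrak n,\mathbb C[C])=\mathbb C[G'_0]\otimes H^*_{dR}(N)$ equals $\mathbb C[G'_0]$, concentrated in degree zero. By Hochschild–Serre for $\mathfrak n$, the inflation map
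$$H^*(\mathfrak r,\mathbb C[G'_0])\to H^*(\mathfrak k,\mathbb C[C])$$
is bijective. Inflation followed by (7) is the identity, so (7) is bijective. ∎

The de Rham identification in the next lemma is known from [SS]; see also [S, §4]. We include the short proof.

**Lemma 6.** *Let $S\subset G$ satisfy (4). Suppose that $R=S_0$ is reductive and that $[u,-]:\mathfrak s_{\bar1}\to\mathfrak s_{\bar0}$ is bijective. Then $(\mathbb C[S],d)$ is isomorphic to the de Rham algebra of $R$, and*
$$\widetilde S\cong\pi_0(R)\ltimes\mathbb G_a^{0|\operatorname{rk}R}.$$

*Proof.* Choose an algebra section $\mathbb C[R]\to\mathbb C[S]_{\bar0}$. It extends uniquely to a map of differential algebras $\Omega^*(R)\to\mathbb C[S]$. By (5) with $k=0$, this map is an isomorphism on associated graded algebras, and hence an isomorphism.

By (F3), $\widetilde S$ has underlying group $\pi_0(R)$ and a purely odd Lie superalgebra of dimension $\operatorname{rk}R$. Now apply (F1). ∎

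**End of the proof of Theorem A(1).** Step 1 holds for every $G$ and $u$. It shows that an even cocycle vanishing on $C$ is cohomologous to an element of $J$. So the kernel of the restriction $\mathcal H\to\mathbb C[C]$ consists of nilpotent elements.

By (3), $\mathbb C[\ker\chi]$ embeds in $\mathcal H$. By (F2), $C\to(\ker\chi)_0$ is therefore a quotient map. Since $\chi(\widehat C)=\Sigma$ is the whole image of $\chi$, the map $\widehat C\to(\mathbf A_u)_0$ is also a quotient map. In particular, $\bar{\mathcal A}$ is finitely generated.

Any product of more than $\dim\mathfrak g_{\bar1}$ odd elements vanishes in $\mathcal O$, and hence in $\mathcal A$. So in the decomposition $\mathcal A\cong\bar{\mathcal A}\otimes\Lambda W$, the space $W$ is finite-dimensional. Thus $\mathcal A$ is finitely generated. ∎

## 5. Proof of Theorem B

### 5.1. The supergroup $\widetilde{G_u}$ in the classical cases

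Let $G=G(V)$ be of type $GL$, $OSp$, $Q$ or $P$. We construct a subgroup $G'=G_u\times S$ satisfying Proposition 5, with $S$ as in Lemma 6.

Let $V[\mu]$ be the eigenspaces of $c$. The centralizer of $c$ in $G$ is the product of $G(V[0])$ and the following factors:

* in type $GL$, one factor $GL(V[\mu])$ for each $\mu\ne0$;
* in type $Q$, one factor $Q(V[\mu])$ for each $\mu\ne0$;
* in types $OSp$ and $P$, one factor $GL(V[\mu])$ for each pair $\{\mu,-\mu\}$ with $\mu\ne0$.

Conditions (a) and (b) involve only this centralizer, and they are compatible with products. We can therefore treat one factor at a time.

In each type, $\mathfrak g$ is either $\mathfrak{gl}(V)$ or the fixed algebra of an involution $\theta$ of $\mathfrak{gl}(V)$ fixing $u$. Since $\mathfrak{gl}(V)_u=\mathfrak{gl}(V_u)$, taking fixed points gives $\mathfrak g_u=\mathfrak g(V_u)$. This vanishes for the factors with $\mu\neq0$.

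**Case 1: $GL(k|k)$, with $u^2=\mu\ne0$.** In a suitable basis, $u=\left(\begin{smallmatrix}0&I\\\mu I&0\end{smallmatrix}\right)$. Its even centralizer is the diagonal subgroup $R=GL_k$. Let $S_0=R$, and let $\mathfrak s_{\bar1}$ be the lower left block. The map $[u,-]$ sends a block $X$ to $\operatorname{diag}(X,X)$. All the hypotheses hold with $G'=S$ and $N=1$.

**Case 2: $Q(k)$, with $u^2=\mu\ne0$.** The block $X$ of $u$ is diagonalizable, with eigenvalues $\pm\sqrt\mu$ of multiplicities $p$ and $q$. Take $S=Q(p)\times Q(q)$. Then $R=GL_p\times GL_q$ is the even centralizer of $u$. The map $Y\mapsto XY+YX$ is bijective on block diagonal matrices. Again all the hypotheses hold with $G'=S$ and $N=1$.

**Case 3: $u^2=0$.** Choose a decomposition into superspaces
$$V=V^-\oplus V^0\oplus V^+,\qquad V^+=\operatorname{im}u,\qquad V^0\oplus V^+=\ker u.$$
In type $Q$, choose the summands stable under the odd operator defining $Q$. In types $OSp$ and $P$ we have $\ker u=(V^+)^\perp$; choose $V^-$ isotropic and $V^0=(V^-\oplus V^+)^\perp$. Then $V^0\cong V_u$, and $u:V^-\to V^+$ is bijective.

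The cocharacter $\gamma(t)=(t^{-1},1,t)$ takes values in $G_0$. It grades $\mathfrak g$ by weight spaces $\mathfrak g(i)$, with $u\in\mathfrak g(2)$.

The closed subgroup $C$ preserves the flag $\operatorname{im}u\subset\ker u$ and is normalized by $\gamma$. The retraction $g\mapsto\lim_{t\to0}\gamma(t)g\gamma(t)^{-1}$ therefore gives
$$C=(G(V^0)_0\times R)\ltimes N.$$
Here $R$ consists of the block diagonal elements of $G(V^-\oplus V^+)_0$ that commute with $u$. The group $N$ is unipotent, and $\mathfrak n$ has positive weights. Since $\mathfrak g_u=\mathfrak g(V^0)$ has weight zero, $\mathfrak n\subset[u,\mathfrak g_{\bar1}]$.

Define $S$ by $S_0=R$ and $\mathfrak s_{\bar1}=\mathfrak g(-2)_{\bar1}$. In $\mathfrak{gl}(V)$, the map $x\mapsto ux+xu$ is a bijection from the odd maps $V^+\to V^-$ onto the even block diagonal maps of $V^-\oplus V^+$ commuting with $u$. Both spaces are $\theta$-stable. Taking fixed points shows that $[u,-]:\mathfrak s_{\bar1}\to\operatorname{Lie}R$ is bijective in every type. Hence $G'=G(V^0)\times S$ satisfies (4), (a) and (b).

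It remains to identify $R$. In types $OSp$ and $P$, it is the group of even automorphisms of $V^-$ preserving the nondegenerate form $(v,uw)$. This form is odd in type $OSp$. In type $P$ it is even, and its two components are given by the symmetric and skew blocks of $u$. Thus:

* in type $GL$, $R=GL_p\times GL_q$, where $\dim V^+=p|q$;
* in types $OSp$ and $Q$, $R=GL_k$, where $\dim V^+=k|k$;
* in type $P$, $R=O_a\times Sp_{2b}$, where $2b$ is the rank of the skew block.

**Assembling the factors.** Let $S$ and $R$ now denote the products over all factors. Adding ranks gives $\operatorname{rk}R=\rho$ and $\pi_0(R)=\pi$. For example, in type $P$,
$$s=2\textstyle\sum k+a+2b,\qquad \operatorname{rk}R=\sum k+\lfloor a/2\rfloor+b,$$
with the sums taken over the factors from Case 1.

The differential vanishes on $\mathbb C[G_u]$. Proposition 5 and Lemma 6 give
$$\widetilde{G_u}=G_u\times\widetilde S=G_u\times(\pi\ltimes\mathbb O).$$
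The same construction works for $SOSp$, because in the orthosymplectic case $R$ and $N$ are connected.

Note that $G_u$ acts faithfully on $V_u$, while $\widetilde S$ acts trivially on it. So $\mathbb O$ is the identity component of the kernel of this action, and is independent of our choices.

### 5.2. The supergroup $\widetilde{G_u}$ in the exceptional cases

Here $G_0$ is $SL_2^3$, $SL_2\times G_2$ or $SL_2\times\mathrm{Spin}_7$, and $\mathfrak g$ has defect one. By [S, Lemma 3.9], after conjugation we have
$$u=x_\beta+\lambda x_{-\beta},$$
where $\beta$ is an isotropic root, $x_{\pm\beta}$ are nonzero root vectors, and $\lambda\in\mathbb C$.

Put $h=[x_\beta,x_{-\beta}]$, so that $c=\lambda h$. Let $L$ be the centralizer of $h$ in $G_0$. It is the Levi subgroup whose roots are orthogonal to $\beta$.

The weights $\pm\beta$ are extremal in the irreducible $G_0$-module $\mathfrak g_{\bar1}$. Hence the stabilizers of the lines $\mathfrak g_{\pm\beta}$ are opposite parabolic subgroups with Levi factor $L$. Define $G'$ by
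$$G'_0=\ker(\beta:L\to\mathbb G_m),\qquad\mathfrak g'_{\bar1}=\mathfrak g_{-\beta}.$$
Then $G'=G'_0\times\mathbb G_a^{0|1}$, and (4) holds because $\beta(h)=0$.

If $\lambda\neq0$, then $C\subset L$, so $C=G'_0$. If $\lambda=0$, then $C=G'_0\ltimes N$, where $N$ is the unipotent radical of the stabilizer of $\mathfrak g_\beta$.

Since $h=[u,x_{-\beta}]$, the eigenspaces of $h$ in $\mathfrak g^c$ with nonzero eigenvalue are acyclic. This proves (a). In each of the three root systems, the only odd roots orthogonal to $\beta$ are $\pm\beta$. Hence
$$\mathfrak g^h/\mathfrak g'=(\operatorname{Lie}L/\ker\beta)\oplus\mathfrak g_\beta.$$
The map $[u,-]$ identifies these two lines, so the quotient is acyclic. This proves (b).

On $\mathbb C[G']=\mathbb C[G'_0]\otimes\Lambda(\xi)$, the differential is $\xi h_R$ for a suitable odd coordinate $\xi$. Let $T$ be the smallest torus whose Lie algebra contains $h$. It is central in $G'_0$, and the differential of a nontrivial character of $T$ is nonzero on $h$. Decomposing under $T$, we get
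$$\widetilde{G_u}=(G'_0/T)\times\mathbb G_a^{0|1}.$$

The coroot $\gamma$ of the first $SL_2$ factor is central in $L$, and it pairs with $\beta$ to give $\pm1$. So $G'_0$ projects isomorphically onto a Levi subgroup of the remaining factor of $G_0$.

For $G(3)$ and $F(4)$, this is a Levi subgroup of type $A_1$ in $G_2$ or of type $A_2$ in $\mathrm{Spin}_7$. In both cases the weight lattice modulo the roots of the Levi subgroup is $\mathbb Z$. So its centre is a one-dimensional torus, necessarily $T$. The quotients are $PGL_2$ and $PGL_3$.

For $D(2,1;\alpha)$, we have $G'_0=\mathbb G_m^2$. Up to signs, order and a common scalar, the coroot coordinates of $h$ are $1+\alpha,\ 1,\ \alpha$. Thus $\dim T=1$ if $\alpha\in\mathbb Q$, and $\dim T=2$ otherwise. This gives the table.

### 5.3. The full automorphism supergroup

**Suppose $u^2\neq0$.** For $\lambda\in\Sigma$, multiplication by $\lambda^2$ permutes the nonzero eigenvalues of $c$ on a faithful module. So $\Sigma$ is finite, and Theorem A(3) applies.

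The kernel $\mathbb G_a^{0|1}$ in that theorem lies in $\mathbb O$. In the classical cases, this is because it acts trivially on $V_u$. In the exceptional cases, it is because $G_u$ is purely even. Taking the quotient proves Theorem B(2).

**Suppose $u^2=0$.** The cocharacter $\gamma$ rescales $u$ nontrivially, so Theorem A(2) applies. In the exceptional cases, $\gamma^{\pm1}$ splits $\chi$, centralizes $G_u$ and normalizes $\mathbb O$. This proves Theorem B(1) for them.

In the classical cases, let $\mathbf K\subset\mathbf A_u$ be generated by $\widetilde S$ and the image of $\gamma$. It commutes with $G_u$ and acts trivially on $V_u$. Theorem A(2) then gives
$$\mathbf A_u=G_u\times\mathbf K,\qquad \mathbf K\cap\ker\chi=\widetilde S.$$
Thus $\mathbf K=\Gamma\ltimes\mathbb O$, where $\Gamma=\mathbf K_0$ is generated by the commuting subgroups $\pi_0(R)$ and $\gamma(\mathbb G_m)$.

We have $\chi(\gamma(t))=t^{-2}$ and $\gamma(-1)=-1\in R$. So the intersection of these two subgroups is generated by the class of $-1$ in $\pi_0(R)$. This class is nontrivial exactly when $a$ is odd. Therefore $\Gamma=\mathbb G_m\times\mathbb Z/2$ when $a$ is positive and even, and $\Gamma=\mathbb G_m$ otherwise. ∎

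**The action of $\Gamma^\circ$ on $\mathbb O$.** In the classical square-zero case, $\gamma(t)$ centralizes $R$ and acts on $\mathfrak s_{\bar1}$ by $t^{-2}$. Take the $\gamma$-invariant section in Lemma 6. Then $k$-forms have weight $2k$. By (F3), $\Gamma^\circ$ acts on $\operatorname{Lie}\mathbb O$ by the characters $\chi^{2e_i+1}$, where the $e_i$ are the exponents of $R^\circ$. For $R=GL_r$, these are $\chi,\chi^3,\dots,\chi^{2r-1}$. In the exceptional cases the character is $\chi$.

## 6. Proof of Theorem C

Write $u=u_{-1}+u_1$ according to the grading. The module $K=\Lambda\mathfrak g_{-1}\otimes E$ is graded, with $E$ in degree zero.

Suppose first that $u_{-1}\ne0$. Then $K$ is acyclic for $u_{-1}$. The element $c=[u_{-1},u_1]$ has degree zero and commutes with $u_{\pm1}$. So the graded direct summand $K^c$ is also acyclic for $u_{-1}$. Filtering by degree gives $DS_uK=0$, and there is nothing to prove.

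Now let $u\in\mathfrak g_1$. Take $R$, $N$ and $S$ from Case 3 of §5.1.

*Step 1: $\mathfrak s_{\bar1}\subset\mathfrak g_{-1}$.* In types $GL$ and $P$, the spaces $V^+$ and $V^-$ lie in opposite parity components of $V$. So the maps $V^+\to V^-$ lie in the block opposite to that of $u$.

For $SOSp(2|2n)$, the space $V_{\bar1}$ has degree $0$, and the two isotropic lines of $V_{\bar0}$ have degrees $\pm1$. These lines are $V^\pm_{\bar0}$. So every odd map $V^+\to V^-$ has degree $-1$.

*Step 2: $K$ is induced from $R$ to $S$, compatibly with $u$.* Put
$$\mathfrak m=\{x\in\mathfrak g_{-1}:[u,x]\in\mathfrak n\}.$$
This subspace is $C$-stable. By (6), $[u,\mathfrak g_{-1}]=\operatorname{Lie}R\oplus\mathfrak n$. Hence $\mathfrak g_{-1}=\mathfrak s_{\bar1}\oplus\mathfrak m$.

The subspace $W=\Lambda\mathfrak m\otimes E\subset K$ is $C$-stable. It is also $u$-stable, because $uE=0$ and $[u,\mathfrak m]\subset\operatorname{Lie}C$. By the Poincaré–Birkhoff–Witt theorem,
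$$K=\Lambda\mathfrak s_{\bar1}\otimes W=U(\mathfrak s)\otimes_{U(\mathfrak s_{\bar0})}W.$$

*Step 3: splitting.* Compose the coaction with restriction to $W$ to get
$$\Phi:K^*\to K^*\otimes\mathbb C[S]\to W^*\otimes\mathbb C[S].$$
Give the target the differential $u\otimes1+1\otimes d$ and the coaction $1\otimes\Delta$. Then $\Phi$ is both a chain map and a comodule map. It is injective because $W$ generates $K$ under $\mathfrak s$.

Let $R$ act on the target through $W^*$ and through left translation on $\mathbb C[S]$. The image of $\Phi$ is contained in the $R$-invariants. As a left $R$-module, $\mathbb C[S]$ is a sum of $2^{\dim\mathfrak s_{\bar1}}$ copies of $\mathbb C[R]$. So the invariants have dimension
$$2^{\dim\mathfrak s_{\bar1}}\dim W=\dim K.$$
Thus $\Phi$ identifies $K^*$ with the invariants.

The action of $R$ commutes with the coaction. It also commutes with the differential, since $R$ centralizes $u$. As $R$ is reductive, projection onto the invariants splits $\Phi$ compatibly with both structures. Taking cohomology, we find that the $\widetilde S$-module $(DS_uK)^*$ is a direct summand of
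$$H(W^*,u)\otimes\mathbb C[\widetilde S],$$
where $\widetilde S$ acts on the second factor only.

*Step 4: freeness.* Let $U=U(\operatorname{Lie}\mathbb O)$, an exterior algebra on $\rho$ generators. Since $\widetilde S=\pi\ltimes\mathbb O$, the module $\mathbb C[\widetilde S]$ is free over $U$. The algebra $U$ is local and Frobenius, so direct summands and duals of finite free $U$-modules are free. Hence $DS_uK$ is free over $U$.

Finally, let $U^+$ be the augmentation ideal. Since $G_u$ commutes with $\mathbb O$, the $U^+$-adic filtration of $DS_uK$ is $G_u$-stable. By freeness, its associated graded module is
$$U\otimes\big(DS_uK/U^+DS_uK\big).$$
Up to parity, this is a sum of $2^\rho$ copies of a single $G_u$-module. The divisibility statement follows. ∎
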